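# Fewer Qubits than Clauses: Exact QUBO Mappings for Vehicle Options and Partial MAX-SAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vehicle options benchmark of the QUARK framework maps a partial MAX-3SAT instance with $n$ features and $m$ clauses to a quadratic unconstrained binary optimization (QUBO) problem with $n+m$ variables. On sparse formulas, later exact mappings also have a worst-case size linear in $m$. We show that this can be avoided. This paper makes three contributions: (1) it proves that, for every fixed clause length and every $c>0$, each weighted partial MAX-SAT instance with $m\ge n^{1+c}$ has an exact QUBO with $O(m^{1-\varepsilon})$ variables, for some constant $\varepsilon>0$; (2) it constructs this QUBO in expected polynomial time, by repeatedly aggregating clauses that need not share any variable; (3) it extends the bound to any fixed number of vehicles and to the number of multiplications needed to evaluate a sparse polynomial. The results are asymptotic, and the proved value of $\varepsilon$ is very small.

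*Index Terms:* quantum computing, QUBO, MAX-SAT, quadratization

## I. Introduction

*Motivation:* QUBO-based quantum solvers usually spend one logical qubit per variable. The mapping from an application to a QUBO therefore limits which instances can be benchmarked. In QUARK, Finžgar et al. [1] model the configuration of a test vehicle by $N_\mathrm{f}$ features, $N_\mathrm{h}$ hard clauses and $N_\mathrm{s}$ soft clauses. Their exact mapping uses $N_\mathrm{f}+N_\mathrm{h}+N_\mathrm{s}$ variables, so most qubits represent clauses rather than decisions.

*State of the art and limitations:* Known exact mappings for sparse formulas either give each clause its own ancillary variables (ancillas) [2]–[5], or share ancillas among clauses with common variables [6]–[9]. In the worst case, both approaches use $\Omega(m)$ ancillas. For clauses of length $k$, guarantees that depend on $n$ alone cannot be smaller than order $n^{k/2}$ [10]. To our knowledge, no exact mapping has guaranteed $o(m)$ variables for all 3-CNF formulas with, say, $m=n^{1.1}$.

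*Key insights and contributions:* One product of linear forms can represent many unrelated clauses at once, at the price of correction terms. If the clauses are grouped by suitable hash values, the variables inside each correction term agree on some hash bits. Repeating the step accumulates agreement, until the correction terms contain so few distinct pairs of variables that ordinary substitution is cheap. This gives three results.

(1) We obtain exact QUBOs with $O(m^{1-\varepsilon})$ variables whenever $m\ge n^{1+c}$ (Section III). This range is the largest possible for a polynomial saving, because the QUBO retains the $n$ original variables.

(2) We construct the mapping for arbitrary formulas and arbitrary real weights (Section IV). Each assignment has exactly one optimal extension to the ancillas.

(3) We bound the number and size of the coefficients and the construction time. We also derive sublinear bounds for sparse polynomials and tensors (Section V).

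*Limitations:* The saving appears only at sizes far beyond present hardware. It does not cover a constant clause-to-variable ratio, such as the ratio $6.2$ in the experiments of [1]. We count logical variables and make no claim about minor embeddings or annealing times. No experiments are reported.

## II. Background and Related Work

### A. Quadratizations

A *quadratization* of $f:\{0,1\}^n\to\mathbb R$ is a polynomial $Q$ of degree at most two with
$$f(\mathbf x)=\min_{\mathbf z\in\{0,1\}^a}Q(\mathbf x,\mathbf z)\qquad\text{for all }\mathbf x .$$
In this paper we also require the minimizing $\mathbf z$ to be unique for every $\mathbf x$. Three rules follow from the definition.

- Quadratizations with disjoint ancillas can be added.
- Original variables can be replaced, in both $f$ and $Q$, by literals ($x$ or $1-x$) or by the constant $1$.
- If $f(\mathbf x)=\min_{\mathbf u}\tilde f(\mathbf x,\mathbf u)$ with a unique minimizer, then a quadratization of $\tilde f$ is also one of $f$.

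We use Rosenberg's penalty [6],
$$R(x,y,u)=xy-2xu-2yu+3u .$$
On binary inputs it is zero if $u=xy$ and a positive integer otherwise.

### B. Mappings for MAX-SAT

Choi [2] uses one variable per literal occurrence. Chancellor et al. [3] and Nüßlein et al. [4] use one ancilla per clause of length three. Boros et al. [5] need only logarithmically many ancillas for a long monomial, but this cost is paid for each monomial.

Boros and Gruber [7] split off parts common to several monomials. Babbush et al. [8] and Verma et al. [9] optimize which pairs of variables are replaced by ancillas. If no two clauses share two variables, every such choice of pairs needs $m$ ancillas. Steiner triple systems provide such formulas with up to $n(n-1)/6$ clauses. Zielinski et al. [11] avoid ancillas by giving up exactness.

**Table I.** Worst-case size of exact QUBO mappings for MAX-3SAT.

| Mapping | Variables |
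|---|---|
| Independent set [2] | $3m$ |
| Clause gadgets [1], [3], [4] | $n+m$ |
| Optimized pair substitution [8], [9] | at most $n+\min\{m,\lfloor (n-1)^2/4\rfloor\}$ |
| This paper, for $m\ge n^{1+c}$ | $O(m^{1-\varepsilon})$ |

For sufficiently dense formulas, the bounds in terms of $n$ alone remain smaller than ours.

### C. Aggregation

Identity (2) below is Pan's trilinear aggregation [12], written for $k$ factors. Solomonik and Bläser [13] aggregate many matrix products by using different tripartitions of an index set. Alman et al. [14] exchange indices in the hyperclique polynomial so that all factors of a correction term depend on a common index.

Alon, Moitra and Sudakov [15] group pairs of strings by swapping coordinates according to a code, which forces all cross pairs to agree in many coordinates. Lemmas 3 and 4 are a version of their idea for $k$ factors. Pudlák, Rödl and Sgall [16] earlier obtained nearly logarithmic savings in related rank and communication problems by random constructions.

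*Discussion:* The constructions in [12]–[15] start from objects that are already indexed by tuples. An arbitrary sparse formula has no such structure. We supply it by hashing, and we give a schedule that accumulates agreement over many rounds in every class of correction terms.

## III. Application and Workload

*Application:* A manufacturer configures $N_\mathrm{v}$ test vehicles. Every vehicle must obey all buildability rules, and a test can be run if at least one vehicle meets its requirement. The aim is to maximize the total weight of the tests that can be run. The QUBO in [1] treats the case $N_\mathrm{v}=1$.

*Problem Class:* When rules and requirements are clauses, this is weighted partial MAX-SAT.

*Mathematical Model:* Let $\mathbf v^{(i)}\in\{0,1\}^{N_\mathrm{f}}$ describe vehicle $i$. Let $\phi_j$ be the hard clauses, and let $\theta_j$ be the soft clauses, with weights $w_j\ge0$. With $\lambda=1+\sum_j w_j$, we minimize
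$$C=\lambda\sum_{i=1}^{N_\mathrm{v}}\sum_{j=1}^{N_\mathrm{h}}\bigl(1-\phi_j(\mathbf v^{(i)})\bigr)+\sum_{j=1}^{N_\mathrm{s}}w_j\prod_{i=1}^{N_\mathrm{v}}\bigl(1-\theta_j(\mathbf v^{(i)})\bigr).\tag{1}$$
The negation of a clause is a product of literals. Thus $C$ is a weighted sum of such products, and our main result applies to it.

**Theorem 1.** *Fix $k\ge2$ and $0<\delta\le1/2$. There is a constant $\varepsilon=\varepsilon(k,\delta)\ge 2^{-O_k(\delta^{1-k})}$ with the following property. Let $f$ be a sum of at most $m$ terms in $n\le m^{1-\delta}$ binary variables, where each term is a real weight times a product of at most $k$ literals. Then $f$ has a quadratization with $O(m^{1-\varepsilon})$ variables in total and $O(m^{1+\delta})$ nonzero coefficients.*

*If the weights are integers of absolute value at most $W\ge1$, the coefficients are integers of absolute value at most $W\cdot\mathrm{poly}(m)$. In that case, a randomized algorithm that never errs finds the quadratization in expected time $\mathrm{poly}(m,\log W)$.*

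Implied constants and polynomials may depend on $k$ and $\delta$, except that $O_k$ depends on $k$ only. Logarithms are binary, and $[k]=\{1,\dots,k\}$.

**Corollary 1.** *Fix $N_\mathrm{v}$, a bound on the clause length, and $c>0$. There is $\varepsilon>0$ such that every feasible vehicle options instance with $N_\mathrm{h}+N_\mathrm{s}\ge N_\mathrm{f}^{1+c}$ has a QUBO with $O((N_\mathrm{h}+N_\mathrm{s})^{1-\varepsilon})$ variables. Its minimizers correspond one-to-one to the optimal solutions.*

*Proof.* Function (1) has $n=N_\mathrm{v}N_\mathrm{f}$ variables and $m=N_\mathrm{v}N_\mathrm{h}+N_\mathrm{s}$ terms of bounded length. For large $m$ we have $n\le m^{1-\delta}$ with $\delta=c/(2+2c)$, so Theorem 1 applies. Smaller instances are absorbed in the implied constant. Violating one hard clause costs more than failing all tests, so the minimizers of $C$ are the optimal solutions. Each has a unique optimal extension to the ancillas. ∎

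## IV. The Aggregation Mapping

### A. Architecture

Consider two terms $xyz$ and $x'y'z'$. Their sum equals $(x+x')(y+y')(z+z')$ minus six correction terms. Suppose the two terms were chosen so that a hash function satisfies $h(x)=h(y')$ and $h(x')=h(y)$. Then every correction term containing $xy'$ or $x'y$ has two factors with equal hash values, even if neither original term does. The components below carry out this step for large groups and keep track of the agreement. Throughout, $k\ge3$.

*Normalization:* Put $D=m^\delta$. Pad every term to exactly $k$ factors with the constant $1$, and call the places $p\in[k]$ of the factors *positions*. For each position and each of the $2n+1$ possible factors, split its occurrences into as few batches of size at most $\lfloor D\rfloor$ as possible. Give each batch a new variable. This yields disjoint variable sets $X_1,\dots,X_k$ with
$$|X_p|\le 2n+1+m/\lfloor D\rfloor\le 5m/D .$$
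Every term now has the form $w\,x_1\cdots x_k$ with $x_p\in X_p$, and every variable occurs at most $D$ times. At the end we substitute the original factors back, so these copies cost no qubits.

*Tables:* A *table* consists of the following data.

1. A finite set $\Omega$ of *coordinates*, with subsets $\Omega_1,\dots,\Omega_k$. Position $p$ *sees* the coordinates in its *view* $\Omega_p$.
2. A *label* $h(x)\in\{0,1\}^{\Omega_p}$ for each $x\in X_p$.
3. A list of at most $m$ terms $w\,x_1\cdots x_k$, in which every variable occurs at most $D$ times. Repeated terms are allowed.
4. An *address* $s\in\{0,1\}^\Omega$ for each term, such that $s|_{\Omega_p}=h(x_p)$ for all $p$.

The polynomial of a table is the sum of its terms. Terms with the same address form a *cell*. The table *has volume $V$* if every cell contains at most $V/2^{|\Omega|}$ terms.

Deleting coordinates from $\Omega$, and from all views, labels and addresses, merges cells. It preserves both the polynomial and the volume. The normalized input is a table with $\Omega=\emptyset$ and volume $m$. Labels and addresses are used only during the construction and are not QUBO variables.

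*Products:* A *$g$-product* is an expression $\ell_1\cdots\ell_k$, where $\ell_1=\sum_i w_ix_i$ has at most $g$ summands and each other $\ell_p$ is a sum of at most $g$ variables. Variables may repeat.

**Lemma 1.** *A $g$-product has a quadratization with $O(\log^{k-1}(2g))$ ancillas and $O(g^2)$ nonzero coefficients.*

*Proof.* Let $b=\lceil\log(g+1)\rceil$. For $2\le p\le k$, introduce bits $z_{p,0},\dots,z_{p,b-1}$ with the penalty $(\ell_p-\sum_j2^jz_{p,j})^2$. For $3\le p\le k$, introduce an ancilla $u_{j_2\dots j_p}$ for each product $z_{2,j_2}\cdots z_{p,j_p}$. Tie it to the preceding partial product and to $z_{p,j_p}$ by a Rosenberg penalty.

The sum $P$ of all penalties is a nonnegative integer. For each input it vanishes at exactly one ancilla assignment. At that assignment, the quadratic expression
$$E=\ell_1\sum_{j_2,\dots,j_k}2^{j_2+\dots+j_k}u_{j_2\dots j_k}$$
equals the $g$-product. At every assignment, $|E|\le B:=2^{b(k-1)}\sum_i|w_i|$. Hence $E+(2B+1)P$ is a quadratization. It has $O(b^{k-1})$ ancillas and involves $O(g)$ variables. ∎

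*Extension:* The next component adds random label bits while keeping the cells balanced.

**Lemma 2.** *Consider a table of volume $V$ and a set $A=A_1\sqcup\dots\sqcup A_k$ of new coordinates. After setting aside at most $4kD\,2^{|\Omega|+|A|}$ terms, the remaining terms can be made into a table on $\Omega\cup A$ with views $\Omega_p\cup A_p$ and volume $2V$.*

*Proof.* Extend the label of each $x\in X_p$ by independent uniform bits on $A_p$. The labels of a term then determine a uniformly distributed extension of its address.

Put $\mu=V/2^{|\Omega|+|A|}$, and let $Z$ be the size of a fixed new cell. Then $Z$ is a sum of at most $V/2^{|\Omega|}$ indicators, each of mean $2^{-|A|}$, so $\mathbb EZ\le\mu$. Indicators of terms with no common variable are independent. Each term shares a variable with at most $kD$ terms, including itself, and each covariance is at most $2^{-|A|}$. Thus $\operatorname{Var}Z\le kD\mu$.

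Set aside all terms in cells with $Z>2\mu$. For such a cell, $Z-\mathbb EZ$ exceeds both $Z/2$ and $\mu$, so $Z\le2(Z-\mathbb EZ)^2/\mu$. The expected number of terms set aside is therefore at most $2kD$ per cell. By Markov's inequality, the stated bound holds with probability at least $1/2$. ∎

*Aggregation:* This component replaces a table by a few products and several tables of correction terms.

**Lemma 3.** *Let $g\ge2$, consider a table of volume $V\ge g2^{|\Omega|}$, and let $\pi_1,\dots,\pi_g$ be permutations of $\Omega$. The polynomial of the table is the sum of at most $2V/g$ $g$-products and of the polynomials of $g^k-g$ child tables. There is one child for each nonconstant $\mathbf i=(i_1,\dots,i_k)\in[g]^k$. It has coordinates $\Omega$, views $\pi_{i_p}(\Omega_p)$ and volume $V$. Its weights are negatives of weights of the parent.*

*Proof.* Let $L=\lceil V/(g2^{|\Omega|})\rceil\le 2V/(g2^{|\Omega|})$. Place the terms of each cell $s$ in distinct slots $(s,i,r)$, with $i\in[g]$ and $r\in[L]$. For $\sigma\in\{0,1\}^\Omega$ and $r\in[L]$, form the group of slots
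$$(\sigma\circ\pi_i,\ i,\ r),\qquad i\in[g].$$
Each map $\sigma\mapsto\sigma\circ\pi_i$ is a bijection, so every slot lies in exactly one group. There are $2^{|\Omega|}L\le2V/g$ groups.

Within a group, let $y_{p,i}$ be the variable in position $p$ of slot $i$, multiplied by the weight of that term if $p=1$. For an empty slot put $y_{p,i}=0$. Then
$$\sum_{i=1}^g\prod_{p=1}^k y_{p,i}=\prod_{p=1}^k\sum_{i=1}^g y_{p,i}-\sum_{\mathbf i\text{ nonconstant}}\ \prod_{p=1}^k y_{p,i_p}.\tag{2}$$
The first expression on the right is a $g$-product. Whenever the slots $i_1,\dots,i_k$ are all occupied, place the term $-\prod_p y_{p,i_p}$ in child $\mathbf i$, with address $\sigma$. Summing (2) over all groups gives the claimed decomposition.

In child $\mathbf i$, give $x\in X_p$ the label $h'(x)=h(x)\circ\pi_{i_p}^{-1}$, defined on $\pi_{i_p}(\Omega_p)$. Suppose $x$ occurs in a child term with address $\sigma$. It comes from a parent term with address $\sigma\circ\pi_{i_p}$, so for $\omega\in\Omega_p$,
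$$\sigma(\pi_{i_p}(\omega))=h(x)(\omega)=h'(x)(\pi_{i_p}(\omega)).$$
Thus addresses and labels agree.

Each occurrence of a variable in the parent is used at most once in a given child. The bounds $m$ and $D$ are therefore preserved. Finally, each child cell holds at most $L\le V/2^{|\Omega|}$ terms. ∎

*Mixing:* We choose permutations under which the views behave like independent sets.

**Lemma 4.** *Fix $0<\eta<1$ and put $\gamma=\eta^2/k^3$. Let $A$ be a set of sufficiently large size $N$, with subsets $A_1,\dots,A_k$. For nonempty $U\subseteq[k]$, write $A_U=\bigcap_{p\in U}A_p$. For each $g\le2^{\gamma N}$ there are permutations $\pi_1,\dots,\pi_g$ of $A$ such that*
$$\frac1N\Bigl|\bigcap_{a=1}^r\pi_{i_a}(A_{U_a})\Bigr|\ \ge\ \prod_{a=1}^r\frac{|A_{U_a}|}{N}-\eta\tag{3}$$
*for all $r\le k$, all distinct $i_1,\dots,i_r$ and all nonempty $U_1,\dots,U_r\subseteq[k]$.*

*Proof.* Choose the permutations independently and uniformly. For fixed $S,S'\subseteq A$, Hoeffding's inequality for sampling without replacement [17] gives
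$$\Pr\bigl[\,|S\cap\pi(S')|<|S||S'|/N-\eta N/k\,\bigr]\le e^{-2\eta^2N/k^2}.$$
Expose $\pi_{i_1},\dots,\pi_{i_r}$ in turn, taking for $S$ the intersection obtained so far. This shows that one instance of (3) fails with probability at most $ke^{-2\eta^2N/k^2}$. There are at most $k(2^kg)^k$ instances, and $g^k\le e^{\eta^2N/k^2}$. The total failure probability is at most $k^22^{k^2}e^{-\eta^2N/k^2}$, which is below $1/2$ for large $N$. ∎

*Pair count:* If two positions see many common coordinates, few pairs of variables occur in them.

**Lemma 5.** *In a table of volume $V$, let $F\subseteq\Omega_p\cap\Omega_q$ with $p\ne q$. Then the terms contain at most $(5m/D)\sqrt{V/2^{|F|}}$ distinct pairs $(x_p,x_q)$.*

*Proof.* For $\tau\in\{0,1\}^F$, let $a_\tau$ and $b_\tau$ count the variables of $X_p$ and $X_q$ whose labels restrict to $\tau$. At most $V/2^{|F|}$ terms have an address that restricts to $\tau$. The number of distinct pairs in these terms is at most
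$$\min\{V/2^{|F|},\,a_\tau b_\tau\}\le\sqrt{V/2^{|F|}}\,\sqrt{a_\tau b_\tau}.$$
By Cauchy–Schwarz, $\sum_\tau\sqrt{a_\tau b_\tau}\le\sqrt{|X_p||X_q|}\le5m/D$. ∎

### B. Schedule

If $i_p=i_q$, child $\mathbf i$ gains no agreement between positions $p$ and $q$. Since every child must be processed, we cannot fix the pair for Lemma 5 in advance. We therefore work on levels $j=2,\dots,k$, where level $j$ collects coordinates seen by $j$ positions.

The schedule builds a tree of tables. It uses a block size $N$ divisible by $k$ and group sizes $g_1,g_2,\dots$, all fixed in Section V. Each node carries:

- *active blocks* $A^2,\dots,A^k$, each either absent or of size $N$;
- *frozen sets* $F^2,\dots,F^k$, whose union is $F$;
- partitions $\Sigma^2,\dots,\Sigma^k$ of $[k]$, and counters $c_2,\dots,c_k$.

The active blocks and frozen sets partition $\Omega$. The partition $\Sigma^j$ records which positions have been separated since $A^j$ was created. We let $\Sigma^{k+1}$ always be the partition into singletons, and write $M(\Sigma)$ for the set of minima of the parts of $\Sigma$.

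The root is the normalized input. Its blocks are absent, its frozen sets are empty, its counters are zero, and $\Sigma^2=\dots=\Sigma^k=\{[k]\}$. In round $t$, every non-leaf node at depth $t-1$ is processed as follows.

1. **Extend.** Create all absent blocks with one application of Lemma 2. Divide each new block equally among the $k$ views.
2. **Aggregate.** Apply Lemma 4 with $g=g_t$ to each block $A^j$ and its subsets $A^j\cap\Omega_p$. Let $\pi_i$ act on each block by that block's $i$th permutation, and let it fix $F$ pointwise. Apply Lemma 3. The children inherit all data of the node.
3. **Refine.** In child $\mathbf i$, refine every $\Sigma^j$ by separating $p$ and $q$ whenever $i_p\ne i_q$.
4. **Freeze.** Let $j\le k$ be the largest index for which $\Sigma^j$ has at least $j$ parts. It exists because $\mathbf i$ is nonconstant, so $j=2$ qualifies. Move to $F^j$ all coordinates of $A^j$ that are seen by every position in $M(\Sigma^j)$. Increase $c_j$ by one.
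5. **Reset.** For $l\le j$, delete what remains of $A^l$ and set $\Sigma^l=\{[k]\}$. For $l<j$, also delete the coordinates of $F^l$ and set $c_l=0$.

After these steps, a child is a *leaf* if
$$2^{|F|}\ge m/D^{3/2}.\tag{4}$$

## V. Performance Characterization

### A. Parameter Setup

We prove Theorem 1 by induction on $k$. For $k=2$ the function is already quadratic, and $\varepsilon(2,\delta)=\delta$ works. Let $k\ge3$ and $\varepsilon'=\varepsilon(k-1,\delta/5)$. Define the constants
$$H=\Bigl\lceil\frac{8k(2k)^k}{\delta}\Bigr\rceil,\qquad T=H^{k-1},\qquad \eta=\frac{1}{(2k)^kT},\qquad\gamma=\frac{\eta^2}{k^3},$$
$$\beta=\min\Bigl\{\frac{\gamma\delta}{8k},\frac{\varepsilon'}2\Bigr\},\qquad\alpha=\frac{\beta}{(k+1)^T}.$$
The block and group sizes are
$$N=k\Bigl\lfloor\frac{\log D}{4k^2}\Bigr\rfloor,\qquad G=\lfloor m^\alpha\rfloor,\qquad g_t=G^{(k+1)^{t-1}} .$$

We may assume that $m$ exceeds any constant depending on $k$ and $\delta$, since otherwise Lemma 1 can be applied to each term. Then $G\ge2$ and $\log D/(8k)\le N\le\log D/(4k)$. For $t\le T+1$ we have
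$$g_t\le m^\beta\le\min\{2^{\gamma N},D^{1/8}\}.\tag{5}$$

We run at most $T$ rounds. After the extension in round $t$, a table has volume $2^tm$. Every processed node, including the root, violates (4) and has $(k-1)N\le\frac14\log D$ active coordinates after extension. At that point,
$$2^{|\Omega|}\le m/D^{5/4}.\tag{6}$$
By (5) and (6), the hypotheses of Lemmas 3 and 4 hold in every round.

### B. Agreement and Depth

**Lemma 6.** *At every node with $F\neq\emptyset$, two distinct positions see all of $F$.*

*Proof.* We show that the following statements hold at every node, for $2\le l\le k$.

(a) $\Sigma^{l+1}$ refines $\Sigma^l$.

(b) If $F^l\ne\emptyset$, then $\Sigma^{l+1}$ has exactly $l$ parts, and every position in $M(\Sigma^{l+1})$ sees all of $F^l$.

Both hold at the root. Statement (a) is preserved when all partitions are refined by the same rule, and when an initial segment of them is reset.

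For (b), consider a child in which step 4 selects $j$. The sets $F^l$ with $l<j$ become empty, so let $l\ge j$. The partition $\Sigma^{l+1}$ is not reset. After step 3 it has at most $l$ parts, by maximality of $j$ if $l<k$ and by definition if $l=k$.

If $F^l$ was already nonempty, then $\Sigma^{l+1}$ already had $l$ parts and so has not changed. The old coordinates of $F^l$ are seen by the same positions as before, because every $\pi_i$ fixes them.

It remains to check the coordinates newly added to $F^j$. At step 4, $\Sigma^j$ has at least $j$ parts and is refined by $\Sigma^{j+1}$, which has at most $j$. The two partitions are therefore equal and have exactly $j$ parts. This proves (b).

Now take the least $l$ with $F^l\ne\emptyset$. The minimum of a part remains the minimum of a part in any refinement. Hence (a) gives $M(\Sigma^{l+1})\subseteq M(\Sigma^{l'+1})$ for all $l'\ge l$. By (b), the $l\ge2$ positions in $M(\Sigma^{l+1})$ see all of $F$. ∎

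**Lemma 7.** *Every branch reaches a leaf within $T$ rounds.*

*Proof.* Call a nonempty set $U\subseteq[k]$ *separated* by $\Sigma$ if it has at most one element in each part. Put
$$\rho_t=\frac1k-\frac{t}{2kT},$$
so that $\rho_t\ge1/(2k)$ for $t\le T$. We claim that, after step 3 of round $t\le T$, every active block satisfies
$$\Bigl|A^j\cap\bigcap_{p\in U}\Omega_p\Bigr|\ge\rho_t^{|U|}N\qquad\text{for all }U\text{ separated by }\Sigma^j.\tag{7}$$

Just before aggregation, (7) holds with $\rho_{t-1}$. For a surviving block this is the induction hypothesis. For a new block, only singletons are separated, and each position sees $N/k$ coordinates.

Let $U$ be separated by the refined partition in child $\mathbf i$. Split $U$ into sets $U_1,\dots,U_r$ according to the value of $i_p$. Each $U_a$ is separated by the old partition. All views indexed by $U_a$ are moved by one permutation, and different sets $U_a$ use permutations with different indices. By (3), the left side of (7) is at least $(\rho_{t-1}^{|U|}-\eta)N$. Moreover,
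$$\rho_{t-1}^{|U|}-\rho_t^{|U|}\ge(\rho_{t-1}-\rho_t)\,\rho_t^{|U|-1}\ge\frac1{(2k)^kT}=\eta .$$
This proves (7).

The set $M(\Sigma^j)$ is separated by $\Sigma^j$. Each freezing step therefore adds at least $(2k)^{-k}N\ge(\log m)/H$ coordinates. A counter is reset whenever its frozen set is deleted, so
$$|F|\ge(c_2+\dots+c_k)\,\frac{\log m}{H}.$$
At a non-leaf node $|F|<\log m$, and hence every counter is below $H$.

The vector $(c_k,\dots,c_2)$ increases strictly in lexicographic order in each round. A non-leaf node at depth $T$ would thus give $T+1$ distinct vectors in $\{0,\dots,H-1\}^{k-1}$, which has only $T$ elements. ∎

### C. Number of Variables

The number of nodes at depth $t$ is at most
$$\prod_{s=1}^tg_s^k=G^{(k+1)^t-1}=g_{t+1}/G.\tag{8}$$
By (5), the tree has $O(m^\beta)$ nodes. Every table has volume $2^Tm=O(m)$. The normalized input is exactly the sum of all products, all terms set aside, and all leaf polynomials. We quadratize these three parts separately.

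*Products:* By (8), round $t$ processes at most $g_t/G$ nodes, and each yields $O(m/g_t)$ products. There are thus $O(m/G)$ products in all. By Lemma 1 they need $O(m^{1-\alpha}\log^{k-1}m)$ ancillas.

*Terms set aside:* By Lemma 2 and (6), each node sets aside at most $4km/D^{1/4}$ terms. Each of these is a $1$-product and needs $O(1)$ ancillas. The total is $O(m^{1+\beta-\delta/4})$.

*Leaves:* Since $\delta\le1/2$, condition (4) implies $F\ne\emptyset$. By Lemma 6, two positions $p,q$ see all of $F$. By Lemma 5 and (4), the number of distinct pairs in these positions is
$$O\bigl((m/D)\,D^{3/4}\bigr)=O(m^{1-\delta/4}).$$

Replace each pair $x_px_q$ by an ancilla $u$, and add the penalty $(1+W_u)R(x_p,x_q,u)$. Here $W_u$ is the total absolute weight of the leaf's terms containing that pair. Each term contains exactly one such ancilla, so a wrong value of $u$ gains at most $W_u$ and costs at least $1+W_u$. The correct values are therefore the unique minimizer.

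Apart from these quadratic penalties, the leaf is now a sum of at most $m$ terms with $k-1$ factors. It has $O(m^{1-\delta/4})$ variables, which is at most $m^{1-\delta/5}$ for large $m$. By the induction hypothesis, it has a quadratization with $O(m^{1-\varepsilon'})$ variables, including the pair ancillas. All leaves together need $O(m^{1+\beta-\varepsilon'})$ ancillas.

We add the three quadratizations and undo the normalization. Since $\alpha\le\beta\le\min\{\delta/8,\varepsilon'/2\}$, the number of variables is
$$n+O(m^{1-\alpha}\log^{k-1}m)+O(m^{1-\beta})=O(m^{1-\alpha/2}).$$
We take $\varepsilon(k,\delta)=\alpha/2$. As $T=O_k(\delta^{1-k})$ and $1/\gamma=O_k(T^2)$, induction gives $\log(1/\varepsilon)=O_k(\delta^{1-k})$.

### D. Coefficients and Mapping Time

The products and the terms set aside contribute $O(m^{1+2\beta})$ nonzero coefficients. The leaves contribute $O(m^{1+\beta+\delta/5})$ by induction. Substituting literals multiplies the count by at most four, so the total is $O(m^{1+\delta})$.

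Aggregation changes only the signs of weights. For integer weights, every gadget therefore has integer coefficients bounded by $W\cdot\mathrm{poly}(m)$, and only polynomially many gadgets are added.

The tree has polynomial size, and every table has at most $m$ cells by (6). The random choices in Lemmas 2 and 4 succeed with probability at least $1/2$ and can be checked in polynomial time. Repeating each until it succeeds gives a correct output in expected polynomial time. This completes the proof of Theorem 1. ∎

The grouping never inspects the weights. Changing $\lambda$ or the test priorities in (1) therefore changes the coefficients but not the set of ancillas.

### E. Sparse Polynomials and Tensors

Only the penalties use the fact that the variables are binary. The decomposition itself is a polynomial identity.

**Corollary 2.** *With $k$, $\delta$ and $\varepsilon$ as in Theorem 1, let $n\le m^{1-\delta}$. Over any field, every polynomial of degree at most $k$ with at most $m$ monomials in $n$ variables can be computed with $O(m^{1-\varepsilon})$ nonscalar multiplications. Every $n\times n\times n$ tensor with at most $m$ nonzero entries has rank $O(m^{1-\varepsilon(3,\delta)})$.*

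*Proof.* Use the same induction. A quadratic polynomial needs at most $n$ nonscalar multiplications. Each product and each term set aside needs $k-1$, and each pair at a leaf needs one. The counts in Section V-C give the first claim.

For a tensor, take its three modes as the positions. Products and terms set aside have rank at most one. At a leaf, so does the sum of all terms containing a given pair. Identifying the copies of a variable does not increase rank. ∎

## VI. Conclusion and Future Work

An exact QUBO for the vehicle options problem does not need a qubit for each clause. For bounded clause length, a polynomial saving is available whenever the number of clauses is polynomially larger than the number of features. This includes formulas in which no two clauses share two variables, where direct pair substitution saves nothing.

*Future Work:* For clauses of length three and $n=m^{1-\delta}$, we prove $\varepsilon\ge2^{-O(\delta^{-2})}$, while counting the original variables gives $\varepsilon\le\delta$. The main loss comes from the growth of the group sizes across rounds, and a practical mapping would have to avoid it. We also leave open whether any saving is possible at a constant clause-to-variable ratio.
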